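\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sfe}{{\mathbb S}^{n-1}}
\newcommand{\mh}{{\mathcal H}^{n-1}}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dive}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{An elementary solution of the Minkowski problem for the torsional rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of the theorem of Colesanti and Fimiani on
existence and uniqueness in the Minkowski problem for the torsional rigidity.
Existence comes from an explicit test function, which gives one half of
Hadamard's formula directly on an arbitrary convex set. Uniqueness is reduced,
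by means of a subharmonic function, to Minkowski's inequality for the volume in
$\R^{n+2}$.
\end{abstract}

\section{Introduction}\label{intro}

A Minkowski problem asks to recover a convex set from the first variation of a
given functional, regarded as a measure on the sphere $\sfe$ of outer normals.
For the volume this is the area measure, and the answer is classical
\cite[Chapter 8]{Schneider}. Jerison solved the problem for the electrostatic
capacity in \cite{Jerison1}. In \cite{Jerison2} he gave a variational proof of
existence, which also covers the first Dirichlet eigenvalue.

We are concerned with the torsional rigidity. By a {\em convex domain} we mean
a non--empty open bounded convex set $\Omega\subset\R^n$. Its {\em torsion
function} $u$ and its {\em torsional rigidity} $\tau(\Omega)$ are given by
\begin{equation}\label{pde}
\Delta u=-2\ \mbox{ in }\Omega\,,\qquad u=0\ \mbox{ on }\partial\Omega\,,\qquad
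\tau(\Omega)=\int_\Omega|\nabla u|^2\,dx\,.
\end{equation}
The measure $\mu_{\tau,\Omega}$ is the image of $|\nabla u|^2\,d\mh$ under the
Gauss map of $\partial\Omega$ (see Definition \ref{defmu}). The following
result is due to Colesanti and Fimiani \cite{CF}.

\begin{theorem}\label{exist}
Let $\mu$ be a finite non--negative Borel measure on $\sfe$ whose support lies
in no great sub--sphere and which satisfies
\begin{equation}\label{bary}
\int_{\sfe}X\,d\mu(X)=0\,.
\end{equation}
Then $\mu=\mu_{\tau,\Omega}$ for some convex domain $\Omega\subset\R^n$.
\end{theorem}

Like Minkowski, Jerison and the authors of \cite{CF}, we minimize the
$\mu$--integral of the support function under a constraint on the functional.
The difficulty lies in the Euler--Lagrange equation. In \cite{CF} it is derived
from Hadamard's formula for smooth sets, which is first extended to convex sets
by a continuity theorem for $\mu_{\tau,\Omega}$, and then to general
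perturbations by two geometric lemmas of Jerison. This route uses Dahlberg's
theorem, the concavity of $\sqrt u$ and an $L^2$ estimate for harmonic
functions in Lipschitz domains. Recent work on related problems, such as
\cite{LU} and \cite{LLS}, still takes the variational formula from \cite{CF}.

We use none of these tools. At a minimizer only a {\em lower} bound for the
perturbed value of $\tau$ is needed, and since $\tau$ is a maximum, a test
function provides one. We obtain the test function by moving $u$ along an
explicit vector field (\S\ref{sec3}). In particular the torsion function of the
perturbed set is never examined, and no set is approximated by smooth ones.
Deformation along vector fields is a standard tool of shape optimization; see
\cite{HP} and, for Lipschitz fields, \cite{BFL}. What we add is the field
(\ref{gk}), which respects all the supporting half--spaces at once, including
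those at singular boundary points.

The second result of \cite{CF} concerns uniqueness.

\begin{theorem}\label{unique}
Two convex domains with the same measure $\mu_{\tau,\Omega}$ are translates of
each other.
\end{theorem}

In \cite{CF} this is deduced from Hadamard's formula, Borell's
Brunn--Minkowski inequality for $\tau$ \cite{Borell} and Colesanti's
description of its equality cases \cite{Colesanti}. We do not assume these
results either: \S\ref{sec4} gives a direct proof of the inequality that is
needed. Apart from basic facts on Poisson's equation, Lipschitz functions and
convex sets, the paper relies only on Blaschke's selection theorem and, for
Theorem \ref{unique}, on Minkowski's inequality for the volume. The proof of
Theorem \ref{exist} is independent of \S\ref{sec4}.

\section{Preliminary results}\label{sec2}

We take $n\ge2$. (For $n=1$ the interval $(-a,a)$ gives mass $4a^2$ to each of
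$\pm1$, and both theorems are evident.) Let $\Omega$ be a convex domain, with
support function $h(X)=h_\Omega(X)=\sup_{x\in\Omega}\<x,X\>$. A point
$x\in\partial\Omega$ is {\em regular} if it has only one outer unit normal
$\nu(x)$; $\mh$--almost every boundary point is regular. Volume is denoted by
$|\cdot|$.

The torsion function is positive in $\Omega$ and belongs to
$C^\infty(\Omega)\cap C(\overline\Omega)\cap W^{1,2}_0(\Omega)$. We extend it
by zero to $\R^n$. The weak form of (\ref{pde}) gives
\begin{equation}\label{max}
\tau(\Omega)=2\int_\Omega u\,dx=
\max_{v\in W^{1,2}_0(\Omega)}\int_\Omega(4v-|\nabla v|^2)\,dx\,,
\end{equation}
the maximum being attained at $u$. Hence $\tau$ is increasing with respect to
inclusion. It is translation invariant, and it is homogeneous of degree $n+2$
because the torsion function of $s\Omega$ is $s^2u(x/s)$.

The first two lemmas serve to define $\mu_{\tau,\Omega}$. The barrier in the
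first one is also used in \cite{CF}.

\begin{lemma}\label{lip}
The function $u$ is Lipschitz in $\R^n$ with constant $d=\diam(\Omega)$. In
particular $\tau(\Omega)\le d^2|\Omega|$.
\end{lemma}

\begin{proof}
Let $p\in\partial\Omega$ and let $\ell$ be the distance from a supporting
hyperplane at $p$. By comparison, $u\le\ell(d-\ell)\le d|x-p|$ in $\Omega$.
Thus, for fixed $e\in\R^n$, the function $u(x+e)-u(x)$ is bounded in absolute
value by $d|e|$ outside $\Omega\cap(\Omega-e)$. Inside this set it is harmonic,
so the bound holds everywhere.
\end{proof}

A point $x\in\Omega$ tends to $p\in\partial\Omega$ {\em non--tangentially} if
$|x-p|/{\rm dist}(x,\partial\Omega)$ stays bounded. This is the case when $x$
moves along a segment joining $p$ to a point of $\Omega$. Since $\nabla u$ is
bounded and harmonic, Dahlberg's theorem \cite{Dahlberg} would give at once its
non--tangential convergence almost everywhere. We use instead a standard
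blow--up argument (compare \cite[Chapter 11]{CS}).

\begin{lemma}\label{trace}
At each regular point $p\in\partial\Omega$ the gradient of $u$ has a
non--tangential limit $\nabla u(p)$, and $\nabla u(p)=-|\nabla u(p)|\,\nu(p)$.
\end{lemma}

\begin{proof}
Let $p=0$, $\nu(p)=-e_n$ and $H=\{x_n>0\}$. The function $U=u+x_n^2$ is
harmonic in $\Omega$ and agrees elsewhere with its subharmonic minorant
$x_n^2$. So it is subharmonic in $\R^n$, and it vanishes on $\partial H$. Set
$U_r(x)=U(rx)/r$. As $r\downarrow0$ the sets $r^{-1}\Omega$ increase to $H$,
because $p$ is regular. By Lemma \ref{lip}, every sequence $r\to0$ has a
subsequence along which $U_r$ converges locally uniformly. The limit is
Lipschitz, non--negative, harmonic in $H$ and zero on $\partial H$. By odd
reflection and Liouville's theorem it equals $ax_n$ in $H$, for some $a\ge0$.

To see that $a$ does not depend on the sequence, it suffices to check that
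$I(r)=\int_{\sfe\cap H}U_r(X)X_n\,d\mh$ is monotone. Let $g$ be the harmonic
function in the unit ball which is odd in $x_n$ and equals $U_r$ on
$\sfe\cap H$. Then $U_r\le g$ in the upper half--ball, so for $0<s<1$
$$
I(sr)\le\frac1s\int_{\sfe\cap H}g(sX)X_n\,d\mh=I(r)\,.
$$
The equality holds because only the linear term in the expansion of $g$ in
spherical harmonics contributes to the integral.

Hence $U_r\to ax_n$ and, by harmonicity, $\nabla U_r\to ae_n$ locally uniformly
in $H$. If $x\to0$ non--tangentially, then $x/|x|$ stays in a compact subset of
$H$, and $\nabla u(x)=\nabla U_{|x|}(x/|x|)-2x_ne_n\to ae_n$.
\end{proof}

\begin{defi}\label{defmu}
For Borel sets $\eta\subset\sfe$ we put
$\mu_{\tau,\Omega}(\eta)=\int_{\nu^{-1}(\eta)}|\nabla u|^2\,d\mh$.
\end{defi}

This is the measure considered in \cite{CF}. By scaling,
$\mu_{\tau,s\Omega}=s^{n+1}\mu_{\tau,\Omega}$.

\begin{remark}\label{div}{\em
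The formula $\int_\Omega\dive F\,dx=\int_{\partial\Omega}\<F,\nu\>\,d\mh$ holds
for every bounded, locally Lipschitz field $F$ in $\Omega$ which has bounded
divergence and non--tangential limits almost everywhere. Indeed, place the
origin in $\Omega$, apply the divergence theorem in $s\Omega$, and let
$s\uparrow1$ using bounded convergence.}
\end{remark}

We conclude with the classical identity of Rellich and Pohozaev.

\begin{lemma}\label{rellich}
For every Lipschitz field $V:\R^n\to\R^n$,
\begin{equation}\label{rel}
\int_\Omega\left[(4u-|\nabla u|^2)\dive V+2\<DV\,\nabla u,\nabla u\>\right]dx
=\int_{\partial\Omega}|\nabla u|^2\<V,\nu\>\,d\mh\,.
\end{equation}
In particular
\begin{equation}\label{poho}
(n+2)\,\tau(\Omega)=\int_{\sfe}h\,d\mu_{\tau,\Omega}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $F=(4u-|\nabla u|^2)V+2\<V,\nabla u\>\nabla u$. In $\dive F$ the terms
$\pm2\<D^2u\,\nabla u,V\>$ cancel, and so do $4\<\nabla u,V\>$ and
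$2\<V,\nabla u\>\Delta u$. What remains is the integrand on the left of
(\ref{rel}), which is bounded. By Lemma \ref{trace},
$\<F,\nu\>=|\nabla u|^2\<V,\nu\>$ almost everywhere on $\partial\Omega$, and
Remark \ref{div} gives (\ref{rel}). For (\ref{poho}) take $V(x)=x$ and use
(\ref{max}).
\end{proof}

\section{A one--sided Hadamard formula for $\tau$}\label{sec3}

Suppose that $0\in\Omega$, so that $h>0$. Given $f\in C(\sfe)$, for small $|t|$
the set
\begin{equation}\label{wulff}
\Omega_t=\{x\in\R^n\,:\,\<x,X\><(1+tf(X))\,h(X)\quad\forall\,X\in\sfe\}
\end{equation}
is a convex domain, and $h_{\Omega_t}\le(1+tf)h$.

\begin{prop}\label{lower}
In the above notation,
$$
\liminf_{t\to0^+}\frac{\tau(\Omega_t)-\tau(\Omega)}{t}\ge
\int_{\sfe}fh\,d\mu_{\tau,\Omega}\,.
$$
\end{prop}

\begin{proof}
Let $M=\max|f|$. For $x\in\overline\Omega$ and $X\in\sfe$ write
$\delta(x,X)=h(X)-\<x,X\>\ge0$. Fix $k>0$ and define on $\overline\Omega$
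\begin{equation}\label{gk}
g_k(x)=\min_{X\in\sfe}\{f(X)+k\,\delta(x,X)\}\,,\qquad V(x)=g_k(x)\,x\,.
\end{equation}
The function $g_k$ is Lipschitz and $g_k\ge-M$. Extend $V$ to a Lipschitz field
on $\R^n$. For small $t>0$ the map $\Phi_t(x)=x+tV(x)$ is a bi--Lipschitz
homeomorphism of $\R^n$.

If $t(M+k\max h)<1$, then $\Phi_t(\Omega)\subset\Omega_t$. Indeed, for
$x\in\Omega$ and $X\in\sfe$ we have $\delta>0$ and $g_k\le f+k\delta$, whence
$$
\<\Phi_t(x),X\>=(1+tg_k)(h-\delta)\le(1+tf)h-\delta\,(1+tg_k-tkh)<(1+tf)h\,.
$$
Therefore the Lipschitz function $u\circ\Phi_t^{-1}$ vanishes outside
$\Omega_t$, and it is admissible in (\ref{max}) for $\Omega_t$. We change
variables, expand in $t$ and apply (\ref{rel}):
\begin{align*}
\tau(\Omega_t)&\ge\int_\Omega\left(4u-|(I+tDV)^{-T}\nabla u|^2\right)\det(I+tDV)\,dx\\
&=\tau(\Omega)+t\int_\Omega\left[(4u-|\nabla u|^2)\dive V
+2\<DV\,\nabla u,\nabla u\>\right]dx+O(t^2)\\
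&=\tau(\Omega)+t\int_{\partial\Omega}g_k\,h(\nu)\,|\nabla u|^2\,d\mh+O(t^2)\,,
\end{align*}
where $O(t^2)$ depends on $k$. So the $\liminf$ in the statement is at least
$\int_{\partial\Omega}g_k\,h(\nu)|\nabla u|^2\,d\mh$, for every $k$.

Finally, let $x\in\partial\Omega$ be regular and let $X_k$ attain the minimum
in (\ref{gk}). Then
$$
f(X_k)+k\,\delta(x,X_k)=g_k(x)\le f(\nu(x))\,.
$$
Thus $|g_k(x)|\le M$ and $\delta(x,X_k)\le2M/k$. Since $\nu(x)$ is the only
zero of $\delta(x,\cdot)$, it follows that $X_k\to\nu(x)$ and
$g_k(x)\to f(\nu(x))$ as $k\to\infty$. Bounded convergence completes the proof.
\end{proof}

\section{A Minkowski inequality for $\tau$}\label{sec4}

Put $N=n+2$. Let $\Omega'$ be a second convex domain, with torsion function $v$
and support function $h'$. The following inequality is the known infinitesimal
form of the results of \cite{Borell} and \cite{Colesanti}.

\begin{prop}\label{mink}
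We have
\begin{equation}\label{minktau}
\int_{\sfe}h'\,d\mu_{\tau,\Omega}\ge N\,\tau(\Omega)^{1-1/N}\,\tau(\Omega')^{1/N}\,,
\end{equation}
and equality can hold only if $\Omega$ and $\Omega'$ are homothetic.
\end{prop}

We shall reduce it to Minkowski's inequality \cite[Theorem 7.2.1]{Schneider}:
if $K,K'\subset\R^N$ are compact convex sets with interior points, then
\begin{equation}\label{minkvol}
\int_{\partial K}h_{K'}(\nu_K)\,d{\mathcal H}^{N-1}\ge N\,|K|^{1-1/N}\,|K'|^{1/N}\,,
\end{equation}
with equality exactly when $K$ and $K'$ are homothetic. Set $w=\sqrt u$,
$z=\sqrt v$ and, for $x\in\Omega$,
\begin{equation}\label{phi}
\phi(x)=\max_{y\in\overline{\Omega'}}\{2w(x)z(y)-\<y,\nabla u(x)\>\}
=2w(x)\max_{y\in\overline{\Omega'}}\{z(y)-\<y,\nabla w(x)\>\}\,.
\end{equation}
This function is bounded and continuous. Formally, it is the first variation of
the supremal convolution that underlies the Brunn--Minkowski inequality for
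$\tau$ (see \cite{Colesanti}). The device of moving $x$ and $y$ at proportional
speeds in the next proof comes from the concavity maximum principle of Korevaar
\cite{Korevaar} and Kennington \cite{Kennington}.

\begin{lemma}\label{sub}
The function $\phi$ is subharmonic in $\Omega$, and
\begin{equation}\label{green}
2\int_\Omega\phi\,dx\le\int_{\sfe}h'\,d\mu_{\tau,\Omega}\,.
\end{equation}
\end{lemma}

\begin{proof}
Given $x_0\in\Omega$, we construct a smooth function $\psi\le\phi$ near $x_0$
with $\psi(x_0)=\phi(x_0)$ and $\Delta\psi(x_0)=0$. Let $y_0$ be a maximizer in
(\ref{phi}) for $x=x_0$. If $y_0\in\partial\Omega'$, take the harmonic function
$\psi=-\<y_0,\nabla u\>$. Otherwise $\nabla z(y_0)=\nabla w(x_0)=:q$, and we put
$$
\lambda=\frac{z(y_0)}{w(x_0)}\,,\quad y(x)=y_0+\lambda(x-x_0)\,,\quad
\psi(x)=2w(x)z(y(x))-\<y(x),\nabla u(x)\>\,.
$$
By (\ref{pde}), both $w\Delta w$ at $x_0$ and $z\Delta z$ at $y_0$ equal
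$-(1+|q|^2)$. Hence
\begin{align*}
\Delta\psi(x_0)&=2z\Delta w+2\lambda^2w\Delta z+4\lambda|q|^2-2\lambda\Delta u\\
&=-4\lambda(1+|q|^2)+4\lambda|q|^2+4\lambda=0\,.
\end{align*}
It follows that, if $g$ is harmonic and $\epsilon>0$, then
$\phi-g+\epsilon|x|^2$ has no local maximum: at such a point
$\psi-g+\epsilon|x|^2$ would have a local maximum and a positive Laplacian. So
$\phi$ lies below its Poisson integral in every ball compactly contained in
$\Omega$, that is, $\phi$ is subharmonic.

To prove (\ref{green}) we may assume $0\in\Omega$. If $\zeta$ is smooth and
subharmonic near $\overline\Omega$, Remark \ref{div} applied to
$u\nabla\zeta-\zeta\nabla u$ gives
$$
2\int_\Omega\zeta\,dx\le\int_\Omega(2\zeta+u\Delta\zeta)\,dx
=\int_{\partial\Omega}\zeta\,|\nabla u|\,d\mh\,.
$$
By mollification, the inequality between the outer terms also holds for
$\zeta(x)=\phi(sx)$, $0<s<1$. At a regular point $x\in\partial\Omega$, Lemma
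\ref{trace} shows that $\phi(sx)\to|\nabla u(x)|\,h'(\nu(x))$ as $s\uparrow1$.
Now (\ref{green}) follows by bounded convergence.
\end{proof}

The case $\Omega'=\Omega$ yields the concavity theorem of Makar--Limanov
\cite{ML} and Kennington \cite{Kennington}.

\begin{cor}\label{conc}
For every convex domain $\Omega$, $w=\sqrt u$ is concave in $\overline\Omega$.
\end{cor}

\begin{proof}
Let $\Omega'=\Omega$. The choice $y=x$ in (\ref{phi}) gives
$\phi\ge2u-\<x,\nabla u\>$. On the other hand, by (\ref{green}), (\ref{poho})
and an integration by parts,
$$
2\int_\Omega\phi\,dx\le N\tau(\Omega)=2\int_\Omega(2u-\<x,\nabla u\>)\,dx\,.
$$
So $y=x$ is a maximizer for every $x\in\Omega$. This says that
$w(y)\le w(x)+\<\nabla w(x),y-x\>$ for all $y\in\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mink}]
We use the familiar passage from a function with concave square root to a body
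of revolution (see e.g. \cite{Klartag}). Let
$$
K=\{(x,\xi)\in\overline\Omega\times\R^2\,:\,|\xi|\le w(x)\}\,,\quad
K'=\{(y,\xi)\in\overline{\Omega'}\times\R^2\,:\,|\xi|\le z(y)\}\,.
$$
These sets are convex by Corollary \ref{conc}, and by (\ref{max}) their volumes
are $\frac\pi2\tau(\Omega)$ and $\frac\pi2\tau(\Omega')$. Apart from the
${\mathcal H}^{N-1}$--null set $\partial\Omega\times\{0\}$, the boundary of $K$
is parametrized by $(x,w(x)\omega)$, with $x\in\Omega$ and
$\omega\in{\mathbb S}^1$. The outer normal and the area element are
$$
\frac{(-\nabla w,\omega)}{\sqrt{1+|\nabla w|^2}}\qquad\mbox{and}\qquad
w\sqrt{1+|\nabla w|^2}\,dx\,d\omega\,.
$$
By (\ref{phi}), the $1$--homogeneous extension of $h_{K'}$ satisfies
$h_{K'}(-\nabla w,\omega)=\phi/(2w)$. Hence the left side of (\ref{minkvol})
equals $\pi\int_\Omega\phi\,dx$, and (\ref{minkvol}) reads
$$
2\int_\Omega\phi\,dx\ge N\,\tau(\Omega)^{1-1/N}\,\tau(\Omega')^{1/N}\,.
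$$
Together with (\ref{green}), this proves (\ref{minktau}). Equality in
(\ref{minktau}) forces equality in (\ref{minkvol}). Then $K$ and $K'$ are
homothetic, and so are their projections $\overline\Omega$ and
$\overline{\Omega'}$.
\end{proof}

\begin{remark}{\em
Although we do not need it, the full Hadamard formula of \cite{CF} follows.
Taking $\Omega'=\Omega_t$ in (\ref{minktau}) and using (\ref{poho}), we get
$$
\tau(\Omega_t)\le\tau(\Omega)\left(1+\frac{t}{N\tau(\Omega)}
\int_{\sfe}fh\,d\mu_{\tau,\Omega}\right)^{N}.
$$
With Proposition \ref{lower}, applied to $f$ and $-f$, this shows that
$\tau(\Omega_t)$ has derivative $\int_{\sfe}fh\,d\mu_{\tau,\Omega}$ at $t=0$.}
\end{remark}

\section{Proofs of Theorems \ref{exist} and \ref{unique}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{exist}]
For a convex domain $D$ let $G(D)=\int_{\sfe}h_D\,d\mu$. By (\ref{bary}), $G$
is translation invariant. The assumption on the support of $\mu$ gives
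$$
c=\min_{Y\in\sfe}\int_{\sfe}\<X,Y\>_+\,d\mu(X)
=\frac12\min_{Y\in\sfe}\int_{\sfe}|\<X,Y\>|\,d\mu(X)>0\,.
$$
If $0$ and $x$ belong to $D$, then $h_D(X)\ge\<x,X\>_+$ and so
$G(D)\ge c|x|$. By translation invariance, $G(D)\ge c\,\diam(D)$ for every $D$.
Let $m=\inf\{G(D):\tau(D)=1\}$. By homogeneity,
\begin{equation}\label{min}
G(D)\ge m\,\tau(D)^{1/(n+2)}\quad\mbox{for every convex domain $D$.}
\end{equation}

Take a minimizing sequence $D_i$, with $0\in D_i$. It is uniformly bounded, so
by Blaschke's theorem we may assume that $\overline{D_i}$ converges to a
compact convex set in the Hausdorff metric. By Lemma \ref{lip},
$|D_i|\ge\diam(D_i)^{-2}$. Since the volume of convex sets is continuous, the
limit has non--empty interior $\Omega$, and $m=G(\Omega)>0$. Translate all the
sets by the same vector so that $0\in\Omega$. For each $s>1$ we eventually have
$D_i\subset s\Omega$, hence $s^{n+2}\tau(\Omega)\ge1$. Thus $\tau(\Omega)\ge1$,
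and (\ref{min}) gives $\tau(\Omega)=1$.

Let $h=h_\Omega$ and $f\in C(\sfe)$, and let $\Omega_t$ be as in (\ref{wulff}).
From (\ref{min}) and $h_{\Omega_t}\le(1+tf)h$ we obtain
$$
\tau(\Omega_t)\le\left(1+\frac tm\int_{\sfe}fh\,d\mu\right)^{n+2}.
$$
Comparison with Proposition \ref{lower} yields
$$
\int_{\sfe}fh\,d\mu_{\tau,\Omega}\le\frac{n+2}{m}\int_{\sfe}fh\,d\mu\,.
$$
The same holds for $-f$, so this is an equality. As $h>0$ and $f$ is arbitrary,
$\mu_{\tau,\Omega}=\frac{n+2}{m}\,\mu$. Therefore $\mu_{\tau,s\Omega}=\mu$ when
$s^{n+1}=m/(n+2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose that $\mu_{\tau,\Omega}=\mu_{\tau,\Omega'}$. By (\ref{poho}) for
$\Omega'$ and (\ref{minktau}),
$$
N\tau(\Omega')=\int_{\sfe}h'\,d\mu_{\tau,\Omega}\ge
N\,\tau(\Omega)^{1-1/N}\,\tau(\Omega')^{1/N}\,.
$$
Hence $\tau(\Omega')\ge\tau(\Omega)$, and by symmetry the two values coincide.
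So equality holds in (\ref{minktau}), and $\Omega'$ is homothetic to $\Omega$.
The ratio of the homothety is $1$, because $\tau(\Omega')=\tau(\Omega)$.
\end{proof}

\end{document}
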